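\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sha}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\ve}{\boldsymbol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\len}{len}

\begin{document}
\title[Finer forms of the Bowman-Bradley theorem]{Finer forms of the Bowman-Bradley theorem for multiple zeta-star values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
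Kondo, Saito and Tanaka showed that the sum of the multiple zeta-star values over all insertions of $m$ twos into $\{3,1\}^n$ lies in $\Q\pi^{2m+4n}$, and Zhao cut this sum into symmetric sums with the same property. For every $n\ge2$ and large $m$ we find many more such sums. The number of independent weighted sums, relative to the number of terms, rises from $1/(2n+1)!$ to $1-O(n^{-1/2}\log n)$. Almost all terms can be distributed among subsums in $\Q\pi^{2m+4n}$ that take at most $2n(2n+1)$ terms from each symmetric sum. Conversely, at the motivic level almost none of Zhao's sums can be refined on its own.
\end{abstract}
\maketitle

\section{Introduction}
The multiple zeta-star value (MZSV) attached to positive integers $k_1,\ldots,k_d$ with $k_1\ge2$ is
\[
 \zeta^{\star}(k_1,\ldots,k_d)=\sum_{n_1\ge\cdots\ge n_d\ge1}\frac1{n_1^{k_1}\cdots n_d^{k_d}}.
\]
Strict inequalities between the $n_i$ give the multiple zeta value (MZV). Let $\{2\}^a$ stand for $a$ consecutive twos. For $m\ge0$ and $n\ge1$, let $X_{m,n}$ be the set of all $\ve{m}=(m_0,\ldots,m_{2n})\in\Z_{\ge0}^{2n+1}$ with sum $m$. It has $T=\binom{m+2n}{2n}$ elements, and for each of them we put
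\[
 \zeta^{\star}[\ve{m}]=\zeta^{\star}(\{2\}^{m_0},3,\{2\}^{m_1},1,\ldots,\{2\}^{m_{2n-2}},3,\{2\}^{m_{2n-1}},1,\{2\}^{m_{2n}}).
\]
We call a function $c\colon X_{m,n}\to\Q$ \emph{Eulerian} if
\[
 \sum_{\ve{m}\in X_{m,n}}c(\ve{m})\zeta^{\star}[\ve{m}]\in\Q\pi^{2m+4n},
\]
and we write $E_{m,n}$ for the $\Q$-vector space of Eulerian functions. A subset of $X_{m,n}$ is Eulerian if its characteristic function is.

Kondo-Saito-Tanaka~\cite{KST} proved that the whole set $X_{m,n}$ is Eulerian, which is the analogue of a theorem of Bowman-Bradley~\cite{BB} on MZVs. Yamamoto~\cite{Yam1} then evaluated the sum. For MZVs, Hirose-Sato~\cite{HS} showed that it is enough to sum over the cyclic permutations of one $\ve{m}$. The finest result for MZSVs that we know of concerns the \emph{orbits} in $X_{m,n}$. Two elements belong to the same orbit if their sequences
\begin{equation}\label{eq:seq}
 (m_0+1,\ldots,m_{2n-1}+1,m_{2n})
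\end{equation}
are permutations of each other. Imatomi-Tanaka-Tasaka-Wakabayashi~\cite{ITTW} conjectured that every orbit is Eulerian. Zhao~\cite{Zhao} proved this, and Charlton~\cite{Cha} extended his argument to other families of indices.

An orbit is \emph{regular} if the entries of \eqref{eq:seq} are positive and distinct; it then has $(2n+1)!$ elements. For fixed $n$, the regular orbits cover all but $O(T/m)$ elements. Zhao's theorem therefore provides a subspace of $E_{m,n}$ of dimension asymptotic to $T/(2n+1)!$. We show that for $n\ge2$ the orbits account for only a small part of $E_{m,n}$, and that Eulerian subsets need not be unions of orbits.

\begin{thm}[Main Theorem]\label{thm:main}
Fix $n\ge2$ and put
\[
 \rho_n=\sum_{j=0}^{n}\binom{2j}{j}\frac{1}{4^j(2n-2j+1)}.
\]
The following hold as $m\to\infty$, with implied constants depending only on $n$.
\begin{enumerate}
\item We have $\dim E_{m,n}\ge\bigl(1-\rho_n-O(1/m)\bigr)T$.
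\item There is a partition of $X_{m,n}$ into Eulerian subsets such that all but $O\bigl(T(\log m)^2/m\bigr)$ elements lie in parts that meet every orbit in at most $2n(2n+1)$ elements.
\end{enumerate}
\end{thm}

For $n=2$ and $n=3$, the proportions $1/120$ and $1/5040$ given by Zhao's theorem become $31/120$ and $179/560$. Since $\binom{2j}{j}4^{-j}\le(j+1)^{-1/2}$, we have $\rho_n=O(n^{-1/2}\log n)$. Thus our proportion tends to the largest possible value $1$ as $n\to\infty$. The partition in (2) comes from a counting argument; an explicit new Eulerian function is given in Example~\ref{ex:explicit}.

One would like to know whether a single orbit can be split, as it can for MZVs, and whether $1-\rho_n$ can be replaced by $1$ for a fixed $n$. Negative answers are irrationality statements, so we give them for motivic values. Zhao expressed $\zeta^{\star}[\ve{m}]$ through alternating sums (Proposition~\ref{prop:Zhao}). We define $E_{m,n}^{\mot}\subset E_{m,n}$ by replacing these sums and $\pi^2$ with their motivic versions. The period conjecture for alternating sums implies that $E_{m,n}^{\mot}=E_{m,n}$.

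\begin{thm}\label{thm:converse}
Fix $n\ge1$ and let $m\to\infty$.
\begin{enumerate}
\item For all orbits $O$ apart from a proportion $o(1)$, every function in $E_{m,n}^{\mot}$ supported on $O$ is constant on $O$.
\item There is $\delta_n>0$ such that $\dim E_{m,n}^{\mot}\le(1-\delta_n)T$ for all large $m$.
\end{enumerate}
\end{thm}

In particular, no proper subgroup of the symmetric group on the $2n+1$ entries, cyclic or otherwise, gives a motivic refinement of Zhao's theorem. We have not determined whether the constants $\rho_n$ and $2n(2n+1)$ are best possible for a given $n$.

\section{Reduction to a bound on the depth}
From now on $n$ is fixed, and we write
\[
 r=2n+1,\qquad N=m+2n.
\]
Then $T$ has the order of magnitude $N^{r-1}$.

\subsection{Zhao's formula}
We make $\Z_{\ge2}\times\{\pm1\}$ a semigroup by setting $(l,\varepsilon)+(l',\varepsilon')=(l+l',\varepsilon\varepsilon')$.

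\begin{defn}
An \emph{index} is a finite, possibly empty, sequence $\ve{\alpha}=((l_1,\varepsilon_1),\ldots,(l_d,\varepsilon_d))$ in this semigroup. Its \emph{depth} is $d$ and its \emph{weight} is $\wt\ve{\alpha}=l_1+\cdots+l_d$. We put $\zeta(\emptyset)=1$ and
\[
 \zeta(\ve{\alpha})=\sum_{k_1>\cdots>k_d\ge1}\ \prod_{i=1}^d\frac{\varepsilon_i^{k_i-1}}{k_i^{l_i}}.
\]
\end{defn}

Multiplying two such series term by term gives the \emph{harmonic product} formula. It expresses $\zeta(\ve{\alpha})\zeta(\ve{\alpha}')$ as a sum of values whose weight is the sum of the two weights and whose depth is at most the sum of the two depths.

We use words in non-commuting letters $x_l$ with $l\ge2$. The word $u=x_{l_1}\cdots x_{l_p}$ has length $\len u=p$ and weight $\wt u=l_1+\cdots+l_p$. It is \emph{even} if all the $l_i$ are even. We denote its reversal by $\overline{u}$, and the shuffle product of words by $\sha$.

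\begin{defn}\label{defn:Z}
We attach the element $(l,(-1)^{l-1})$ to the letter $x_l$, and define a $\Q$-linear map $Z$ on the span of the words by
\[
 Z(u)=\sum2^d\zeta(\alpha_1,\ldots,\alpha_d).
\]
The sum runs over all ways of cutting $u$ into any number $d$ of nonempty consecutive groups, and $\alpha_i$ is the sum of the elements attached to the $i$-th group.
\end{defn}

In terms of
\[
 \chi_l(k)=\frac{(-1)^{(k-1)(l-1)}}{k^l},\quad A_k=\sum_l\chi_l(k)x_l,\quad
 U_k=\frac{1+A_k}{1-A_k}=1+2A_k+2A_k^2+\cdots,
\]
the definition says that
\begin{equation}\label{eq:gen}
 \sum_uZ(u)u=\cdots U_3U_2U_1.
\end{equation}

For $\ve{m}\in X_{m,n}$, put $w(\ve{m})=x_{2m_0+2}\cdots x_{2m_{2n-1}+2}x_{2m_{2n}}$, where the last letter is omitted if $m_{2n}=0$. This is an even word of weight $2N$.

\begin{prop}[Zhao~\cite{Zhao}]\label{prop:Zhao}
We have $\zeta^{\star}[\ve{m}]=Z(w(\ve{m}))$ for all $\ve{m}\in X_{m,n}$, and every orbit is Eulerian.
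\end{prop}

We identify $\ve{m}$ with $w(\ve{m})$, and a function $c$ with $\sum c(\ve{m})w(\ve{m})$. A regular orbit then consists of the $r!$ orderings of a set of $r$ distinct even letters of total weight $2N$.

\subsection{Reduction of the main theorem to a statement on shuffles}
The counting argument requires control of the coefficients as well as the depth. Put $D=(2N+1)!$.

\begin{defn}
For $0\le d\le r$, $0\le W\le2N$ and $C\in\Z_{\ge1}$, let $\LL_d^W(C)$ be the set of all numbers
\[
 D^{-C}\sum_{\ve{\alpha}}n_{\ve{\alpha}}\pi^{W-\wt\ve{\alpha}}\zeta(\ve{\alpha}),\qquad
 n_{\ve{\alpha}}\in\Z,\quad\sum_{\ve{\alpha}}\lvert n_{\ve{\alpha}}\rvert\le D^{2C},
\]
where $\ve{\alpha}$ runs over the indices of depth at most $d$ and weight at most $W$. These sets increase with $C$. We write $y\in\LL_d^W$ to mean that $y\in\LL_d^W(C)$ for some $C$ depending only on $r$.
\end{defn}

Note that the sum has $O(N^d)$ terms. The key to the main theorem is the following drop of the depth by three, which is proved in Section~\ref{sec:key}.

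\begin{thm}\label{thm:key}
Let $u_1,u_2,u_3$ be even words, each of odd length, with total length $r$ and total weight $2N$. Then
\[
 Z(u_1\sha u_2\sha u_3)\in\LL_{r-3}^{2N}.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1), assuming Theorem~\ref{thm:key}]
By Radford's theorem~\cite{Rad}, the shuffle algebra is the polynomial algebra on the Lyndon words. A word with distinct letters is a Lyndon word exactly when it begins with its smallest letter, so such Lyndon words correspond to cycles. Hence the functions on a regular orbit $O$ have a basis indexed by the permutations of its $r$ letters: a permutation corresponds to the shuffle product of its cycles.

Since $r$ is odd, each permutation has an odd number of cycles of odd length. The proportion of permutations with exactly one such cycle is the coefficient of $t^r$ in
\[
 \Biggl(\sum_{j\text{ odd}}\frac{t^j}{j}\Biggr)\exp\Biggl(\sum_{j\ge2\text{ even}}\frac{t^j}{j}\Biggr)
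 =\frac{1}{\sqrt{1-t^2}}\sum_{j\text{ odd}}\frac{t^j}{j},
\]
which is $\rho_n$. Let $V$ be the span of the basis elements with at least three cycles of odd length, taken over all regular orbits. Then $\dim V=(1-\rho_n)\bigl(T-O(N^{r-2})\bigr)$.

In such a basis element, keep two factors of odd length and expand the shuffle product of the others. The result is a sum of elements to which Theorem~\ref{thm:key} applies. Therefore $\dim_{\Q}Z(V)=O(N^{r-3})$. The kernel of $Z$ on $V$ is contained in $E_{m,n}$ and has the required dimension.
\end{proof}

A \emph{sunflower} with $K$ petals is a family of $K$ distinct sets whose pairwise intersections all coincide. We need the following form of the theorem of Alweiss-Lovett-Wu-Zhang~\cite{ALWZ}.

\begin{lem}[Bell-Chueluecha-Warnke~\cite{BCW}]\label{lem:sunflower}
There is an absolute constant $\kappa\ge4$ such that, for all integers $K,s\ge2$, every family of at least $(\kappa K\log s)^s$ distinct sets of size $s$ contains a sunflower with $K$ petals.
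\end{lem}

The use of sunflowers to produce disjoint sets with equal sums goes back to Erd\H{o}s-S\'ark\"ozy~\cite{ES}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2), assuming Theorem~\ref{thm:key}]
Put $K=(r-2)!$. In each regular orbit $O$, choose two letters $x_a$ and $x_b$, and classify the words of $O$ by the order of the other $r-2$ letters. This gives classes $P_i(O)$, indexed in any way by $i\in\Z/K\Z$, each with $r(r-1)=2n(2n+1)$ elements. The words in a class add up to $u\sha x_a\sha x_b$ for a word $u$ of length $r-2$. By Theorem~\ref{thm:key}, there is $C$ depending only on $r$ such that
\[
 v_i(O)=\sum_{w\in P_i(O)}Z(w)\in\LL_{r-3}^{2N}(C)
\]
for all $i$ and $O$. For a set $\V$ of regular orbits, put
\[
 v(\V)=\Biggl(\sum_{O\in\V}v_i(O)\Biggr)_{i\in\Z/K\Z}\in\R^K.
\]
There are at most $D^r$ orbits, so $v(\V)$ is determined by $O(N^{r-3})$ integers of absolute value at most $D^{2C+r}$. As $\log D=O(N\log N)$, the map $v$ takes at most $2^s$ values for an integer $s\ge2$ with
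\[
 s=O(N^{r-2}\log N).
\]

Consider any collection of $M\ge2\kappa Ks\log s$ regular orbits. It has
\[
 \binom Ms\ge(M/s)^s\ge2^s(\kappa K\log s)^s
\]
subsets of size $s$, so at least $(\kappa K\log s)^s$ of these have the same image under $v$. By Lemma~\ref{lem:sunflower}, some $K$ of them form a sunflower. Removing their common part, we obtain pairwise disjoint nonempty sets $\V_i$, indexed by $i\in\Z/K\Z$, on which $v$ takes one and the same value $(y_j)_j$. The number $\sum_jy_j$ is a sum over whole orbits, and so lies in $\Q\pi^{2N}$ by Proposition~\ref{prop:Zhao}. Now put
\[
 Q_j=\bigcup_{i\in\Z/K\Z}\ \bigcup_{O\in\V_i}P_{i+j}(O)\qquad(j\in\Z/K\Z).
\]
The sets $Q_j$ partition the union of the orbits in $\bigcup_i\V_i$. Each meets every orbit in at most $r(r-1)$ elements, and each is Eulerian because
\[
 \sum_{w\in Q_j}Z(w)=\sum_iy_{i+j}\in\Q\pi^{2N}.
\]

Start with all the regular orbits, and repeat this construction on the unused ones until fewer than $2\kappa Ks\log s$ are left. Make each remaining orbit, regular or not, a part of its own. These last parts are Eulerian and contain $O(N^{r-2}(\log N)^2)=O(T(\log m)^2/m)$ elements in all.
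\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}
We first replace the shuffle by a product of three values, and then lower the depth of each factor by one.

\subsection{Basic properties of the sets $\LL_d^W$}
\begin{lem}\label{lem:basic}
In the following, all depths and lengths are at most $r$ and all weights are at most $2N$.
\begin{enumerate}
\item Membership in $\LL_d^W$ is preserved by sums of at most $D^{O(1)}$ terms, by multiplication by integers of absolute value at most $D^{O(1)}$, and by division by $D^{O(1)}$ with an integral exponent.
\item If $y\in\LL_d^W$ and $y'\in\LL_{d'}^{W'}$, then $yy'\in\LL_{d+d'}^{W+W'}$.
\item We have $Z(u)\in\LL_{\len u}^{\wt u}$ for every word $u$, and $Z(x_{2j})\in\LL_0^{2j}$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) and the first half of (3) are immediate from the definitions. Assertion (2) follows from the harmonic product formula, whose number of terms is bounded in terms of $r$. Finally, Euler's formula gives
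\begin{equation}\label{eq:Euler}
 Z(x_{2j})=2\sum_{k\ge1}\frac{(-1)^{k-1}}{k^{2j}}=\frac{(2^{2j}-2)\lvert B_{2j}\rvert}{(2j)!}\pi^{2j}.
\end{equation}
The denominator of the Bernoulli number $B_{2j}$ divides $(2j+1)!$, and $0<Z(x_{2j})<2$. Hence $D^2Z(x_{2j})/\pi^{2j}$ is an integer between $0$ and $D^2$.
\end{proof}

\subsection{Shuffles and products}
The next lemma is a form of the product rule for Yamamoto's interpolated values~\cite{Yam2}. We prove it with Hoffman's exponential~\cite{Hof}.

\begin{lem}\label{lem:product}
For $u_1,u_2,u_3$ as in Theorem~\ref{thm:key}, we have
\[
 Z(u_1\sha u_2\sha u_3)=Z(u_1)Z(u_2)Z(u_3)+\sum_vq_vZ(v),
\]
where $v$ runs over even words of weight $2N$ and odd length at most $r-2$. The coefficients $q_v$ are rational, $\sum_v\lvert q_v\rvert=O(1)$, and their denominators divide $(r!)^{O(1)}$.
\end{lem}

\begin{proof}
Define a linear map $Y$ by $\sum_uY(u)u=\cdots e^{2A_2}e^{2A_1}$. This series is a product of exponentials of linear combinations of letters, so it is group-like; that is, $Y(u\sha u')=Y(u)Y(u')$. For odd $j$ we have $\chi_{l_1}\cdots\chi_{l_j}=\chi_{l_1+\cdots+l_j}$. Hence the substitution
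\[
 x_l\mapsto\sum_{j\text{ odd}}\frac1j\sum_{l_1+\cdots+l_j=l}x_{l_1}\cdots x_{l_j}
\]
sends $A_k$ to $\sum_{j\text{ odd}}A_k^j/j$, and $e^{2A_k}$ to $U_k$. By \eqref{eq:gen}, we get $Z=Y\circ\Psi$ for the following linear map $\Psi$. Cut a word in all ways into consecutive groups of odd length, replace each group $x_{l_1}\cdots x_{l_j}$ by $x_{l_1+\cdots+l_j}/j$, and add the results.

The map $\Psi-\mathrm{id}$ preserves weight and evenness, and lowers the length by a positive even number. On words of length at most $r$ its coefficients obey the bounds in the statement. The same is therefore true of $\Psi^{-1}-\mathrm{id}$. The lemma follows from
\[
 Z(u_1)Z(u_2)Z(u_3)=Z\bigl(\Psi^{-1}(\Psi u_1\sha\Psi u_2\sha\Psi u_3)\bigr).\qedhere
\]
\end{proof}

\begin{ex}\label{ex:explicit}
Fix distinct even numbers $c,d\ge12$, and put $\sigma(a,b)=Z(x_cx_d\sha x_a\sha x_b)$ for even $a,b$. This is a sum of twelve values $\zeta^{\star}[\ve{m}]$ with $n=2$ and $m_4=0$. Since $Z=Y\circ\Psi$, and $Y=Z$ on words of length at most two, we find
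\begin{align*}
 \sigma(a,b)&=Z(x_a)Z(x_b)Z(x_cx_d)+2Z(x_{a+b+c}x_d)+2Z(x_cx_{a+b+d})\\
 &\qquad+Z(x_a)Z(x_{b+c+d})+Z(x_b)Z(x_{a+c+d}).
\end{align*}
By \eqref{eq:Euler}, the products $Z(x_a)Z(x_b)$ for $(a,b)=(2,10),(4,8),(6,6)$ are in the ratio $178850:205359:211420$. The first three terms on the right thus cancel in the combination below, and
\[
 6061\,\sigma(2,10)-32570\,\sigma(4,8)+26509\,\sigma(6,6)\in\Q\pi^{c+d+12}.
\]
This Eulerian function is supported on three orbits and is constant on none of them.
\end{ex}

\subsection{The parity theorem with bounded coefficients}
Without the bounds on the coefficients, the next lemma is a case of the parity theorem; see Panzer~\cite{Pan}. To obtain the bounds we adapt Hirose's proof~\cite{Hir}, which rests on the multitangent functions studied by Bouillot~\cite{Bou}.

\begin{lem}\label{lem:parity}
If $u$ is an even word of odd length $p\le r$ and weight $W\le2N$, then $Z(u)\in\LL_{p-1}^W$.
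\end{lem}

\begin{proof}
Write $u=x_{l_1}\cdots x_{l_p}$ and put
\[
 F(z)=\sum_{\substack{k_1\ge\cdots\ge k_p\\k_i\in\Z}}2^{\lvert\{k_1,\ldots,k_p\}\rvert}\prod_{i=1}^p\frac{(-1)^{k_i-1}}{(k_i+z)^{l_i}}.
\]
The series converges absolutely off $\Z$ and tends to $0$ as $\lvert\operatorname{Im}z\rvert\to\infty$. Since $p$ is odd, $F(z+1)=-F(z)$.

For an even word $v$, let $R_v(z)$ be the analogous series restricted to positive $k_i$, with $R_v=1$ if $v$ is empty. Then $R_v(0)=Z(v)$. If $\len v\le r$ and $\wt v+j\le2N$, the coefficient of $z^j$ in $R_v$ lies in $\LL_{\len v}^{\wt v+j}$. Indeed, the binomial expansion writes it as an integral combination of values $\zeta(\ve{\alpha})$ in which the absolute values of the coefficients add up to at most $3^r4^N$.

Separating the positive, zero and negative $k_i$ gives
\[
 F(z)=\sum_{u=u'u''}R_{u'}(z)R_{\overline{u''}}(-z)
 +\sum_{\substack{u=u'vu''\\\len v\ge1}}\frac{2(-1)^{\len v}}{z^{\wt v}}R_{u'}(z)R_{\overline{u''}}(-z).
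\]
Let $f_j$ be the coefficient of $z^{-j}$ in the Laurent expansion at $0$. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:coeff}
 f_j\in\LL_{p-1}^{W-j}\quad(1\le j\le W),\qquad
 f_0-\sum_{u=u'u''}Z(u')Z(\overline{u''})\in\LL_{p-1}^W.
\end{equation}

Put $\psi_j(z)=\sum_{k\in\Z}(-1)^k(z+k)^{-j}$, where $\psi_1(z)=\pi/\sin\pi z$. The function $F-\sum_{j=1}^Wf_j\psi_j$ is antiperiodic and has no pole at $0$, so it is entire. It tends to $0$ as $\lvert\operatorname{Im}z\rvert\to\infty$, and hence vanishes by Liouville's theorem. The constant term of $\psi_j$ is $-Z(x_j)$ for even $j$ and $0$ for odd $j$. Therefore
\[
 f_0=-\sum_{j\ge2\text{ even}}f_jZ(x_j)\in\LL_{p-1}^W,
\]
and \eqref{eq:coeff} shows that $\sum_{u=u'u''}Z(u')Z(\overline{u''})\in\LL_{p-1}^W$.

Changing the sign of every letter turns $U_k$ into $U_k^{-1}$. The coefficient of $u$ in $(\cdots U_2^{-1}U_1^{-1})(U_1U_2\cdots)=1$ thus gives
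\[
 \sum_{u=u'u''}(-1)^{\len u'}Z(u')Z(\overline{u''})=0.
\]
Subtracting, we obtain
\[
 2\sum_{\substack{u=u'u''\\\len u'\text{ odd}}}Z(u')Z(\overline{u''})\in\LL_{p-1}^W.
\]
By induction on $p$, every term with $u'\ne u$ lies in $\LL_{p-1}^W$; there is no such term if $p=1$. The remaining term is $2Z(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
In Lemma~\ref{lem:product}, the words $u_1,u_2,u_3$ and all the words $v$ have odd length. By Lemmas~\ref{lem:parity} and \ref{lem:basic}, both $Z(u_1)Z(u_2)Z(u_3)$ and $\sum_vq_vZ(v)$ lie in $\LL_{r-3}^{2N}$.
\end{proof}

The main theorem is now proved.

\section{Proof of Theorem~\ref{thm:converse}}
As in Brown~\cite{Bro}, we detect nonzero elements by applying the derivations that come from the motivic coaction. We choose them so that each one acts on a single letter.

\subsection{Motivic alternating sums}
We recall the facts that we need; see Goncharov~\cite{Gon}, Brown~\cite{Bro} and Glanois~\cite{Gla}. The motivic iterated integrals $I^{\mot}(0;a_1,\ldots,a_W;1)$ with $a_i\in\{0,\pm1\}$ span a commutative $\Q$-algebra $\HH$. For an index $\ve{\alpha}=((l_i,\varepsilon_i))_{i=1}^d$, put $\eta_0=1$, $\eta_i=\varepsilon_1\cdots\varepsilon_i$ and
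\[
 \zeta^{\mot}(\ve{\alpha})=(-1)^d\eta_d\,I^{\mot}(0;\eta_d,\{0\}^{l_d-1},\ldots,\eta_1,\{0\}^{l_1-1};\eta_0).
\]
These elements satisfy the harmonic product formula, and the period homomorphism sends $\zeta^{\mot}(\ve{\alpha})$ to $\zeta(\ve{\alpha})$. Write $\zeta^{\mot}(l)$ for $\zeta^{\mot}((l,1))$, and define $Z^{\mot}$ by using $\zeta^{\mot}$ in Definition~\ref{defn:Z}. The precise definition of the space in Theorem~\ref{thm:converse} is
\[
 E_{m,n}^{\mot}=\{c\colon X_{m,n}\to\Q\mid Z^{\mot}(c)\in\Q\,\zeta^{\mot}(2)^N\}.
\]

For odd $h\ge3$, choose a linear form on the weight $h$ part of the Lie coalgebra of indecomposables that takes the value $1$ on $\zeta^{\mot}(h)$. Applying it to the first factor of the infinitesimal coaction gives a derivation $\partial_h$ of $\HH$. With $a_0=0$ and $a_{W+1}=1$, it satisfies
\begin{multline*}
 \partial_hI^{\mot}(a_0;a_1,\ldots,a_W;a_{W+1})\\
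 =\sum_{p=0}^{W-h}\xi(a_p;a_{p+1},\ldots,a_{p+h};a_{p+h+1})\,
 I^{\mot}(a_0;a_1,\ldots,a_p,a_{p+h+1},\ldots,a_W;a_{W+1}).
\end{multline*}
The rational number $\xi$ vanishes if the two ends of its argument are equal or if all the inner entries are $0$. It changes sign when its argument is reversed. For $\eta,\eta'\in\{\pm1\}$ and $0\le e<h$,
\[
 \xi(0;\{0\}^e,\eta,\{0\}^{h-1-e};\eta')=-(-1)^e\binom{h-1}{e}\lambda(\eta\eta'),
\]
where $\lambda(1)=1$ and $\lambda(-1)=2^{1-h}-1$. Every $\partial_h$ kills $\zeta^{\mot}(2)$, and hence kills $Z^{\mot}(c)$ for $c\in E_{m,n}^{\mot}$.

\begin{lem}\label{lem:der1}
Let $\ve{\alpha}=((l_j,\varepsilon_j))_{j=1}^d$. If $l_j>h$ for all $j$, or if $d=1$ and $l_1\ne h$, then $\partial_h\zeta^{\mot}(\ve{\alpha})=0$. If $e=h-l_i>0$ and $l_j>h$ for all $j\ne i$, then
\[
 \partial_h\zeta^{\mot}(\ve{\alpha})=(-1)^e\binom{h-1}{e}\lambda(\varepsilon_i)\bigl(\zeta^{\mot}(\ve{\alpha}^+)-\zeta^{\mot}(\ve{\alpha}^-)\bigr).
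\]
Here $\ve{\alpha}^{\pm}$ is obtained by deleting the $i$-th component and replacing the $(i\pm1)$-th by $(l_{i\pm1}-e,\varepsilon_i\varepsilon_{i\pm1})$. The term is omitted if there is no $(i\pm1)$-th component.
\end{lem}

\begin{proof}
A sequence with $\xi\ne0$ has a nonzero end and a nonzero inner entry. So that end lies at distance at most $h$ from the next nonzero entry. This is impossible if all $l_j>h$, and there are no terms at all if the weight is less than $h$. In the last case of the lemma, the two entries must be $\eta_i$ and $\eta_{i-1}$. The only candidates are
\[
 (0;\{0\}^e,\eta_i,\{0\}^{l_i-1};\eta_{i-1})\quad\text{and}\quad(\eta_i;\{0\}^{l_i-1},\eta_{i-1},\{0\}^e;0).
\]
The first occurs exactly when $i<d$ and leaves the integral for $\ve{\alpha}^+$. The second occurs exactly when $i>1$ and leaves that for $\ve{\alpha}^-$. The formula follows from the values of $\xi$ and the change of $(-1)^d$ into $(-1)^{d-1}$.
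\end{proof}

For $2\le l<h$, put
\[
 \mu_h(l)=2\binom{h-1}{h-l}\times
 \begin{cases}1&\text{if $l$ is odd},\\1-2^{1-h}&\text{if $l$ is even}.\end{cases}
\]
We abbreviate $x_{s_1}\sha\cdots\sha x_{s_p}$ to $\langle s_1,\ldots,s_p\rangle$.

\begin{lem}\label{lem:der2}
Let $v$ be a word with one letter $x_l$ such that $l<h$, all its other letters having subscripts greater than $h$. Let $s_1,\ldots,s_p\ge2$, where $p\ge0$. Suppose that $l+s_i>h$ for all $i$ and that no subsum of the $s_i$ equals $h$. Then
\[
 \partial_hZ^{\mot}(\langle s_1,\ldots,s_p\rangle\sha v)=\mu_h(l)Z^{\mot}\bigl(\langle s_1,\ldots,s_p\rangle\sha(v^+-v^-)\bigr).
\]
Here $v^+$ (resp.\ $v^-$) is obtained by deleting $x_l$ and lowering the subscript of its right (resp.\ left) neighbour by $h-l$, and is $0$ if there is no such neighbour.
\end{lem}

\begin{proof}
Take variables $y_1,\ldots,y_p$ that commute with everything, and put $B_k=\sum_i\chi_{s_i}(k)y_i$. By \eqref{eq:gen}, for any word $v$ the number $Z(\langle s_1,\ldots,s_p\rangle\sha v)$ is the coefficient of $y_1\cdots y_pv$ in the ordered product of the series
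\[
 \frac{1+B_k+A_k}{1-B_k-A_k}=\exp\Biggl(2\sum_{j\text{ odd}}\frac{B_k^j}{j}\Biggr)
 \Biggl(1+\sum_{a\ge1,\,b\ge0}\gamma_{a,b}A_k^aB_k^b\Biggr).
\]
The $\gamma_{a,b}$ are rational constants with $\gamma_{1,0}=2$. It follows that
\begin{equation}\label{eq:split}
 Z(\langle s_1,\ldots,s_p\rangle\sha v)=\sum_{S\subset\{1,\ldots,p\}}C_SZ_S(v),
\end{equation}
with $C_S$ and $Z_S$ as follows. The factor $C_S$ does not depend on $v$, and is a polynomial in values of depth one whose weights are subsums of the $s_i$. The factor $Z_S(v)$ is a sum of multiples of values $\zeta(\ve{\alpha})$, one for each way of cutting $v$ into nonempty consecutive groups and distributing the $x_{s_i}$ with $i\in S$ among the groups. Each group gives one component of $\ve{\alpha}$, as in Definition~\ref{defn:Z}. A group with $a$ letters of $v$ and $b$ added letters contributes a factor $b!\gamma_{a,b}$.

This expansion remains valid when the $\chi_l(k)$ are independent indeterminates. So \eqref{eq:split} is a consequence of the harmonic product formula alone, and holds for the motivic values too.

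By Lemma~\ref{lem:der1}, $\partial_h$ kills $C_S^{\mot}$. It also kills every term of $Z_S^{\mot}(v)$ except those in which $x_l$ forms a group by itself, with no added letters. Such a group has the factor $2$ and the sign $(-1)^{l-1}=(-1)^{h-l}$. By the same lemma, $\partial_hZ_S^{\mot}(v)$ is thus $\mu_h(l)$ times the part of $Z_S^{\mot}(v^+)-Z_S^{\mot}(v^-)$ in which no group extends across the former position of $x_l$. A term in which a group does extend across that position is the same for $v^+$ as for $v^-$. Hence $\partial_hZ_S^{\mot}(v)=\mu_h(l)Z_S^{\mot}(v^+-v^-)$, and we conclude by \eqref{eq:split}.
\end{proof}

\subsection{Removing the letters in increasing order}
For $1\le i\le r$, let $M_i$ be the $\Q$-span of the orderings of the symbols $i,i+1,\ldots,r$, and let $M_{r+1}=\Q$. For $j>i$, define a linear map $\pi_{ij}\colon M_i\to M_{i+1}$ as follows. Delete $i$ from an ordering, and multiply by $1$ if $j$ was the right neighbour of $i$, by $-1$ if it was the left neighbour, and by $0$ otherwise. If $\pi_{ij}(w)=0$ for all $j>i$, then moving $i$ by one place never changes a coefficient of $w$. In that case $w=i\sha w'$ for a unique $w'\in M_{i+1}$.

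Given $0\ne w\in M_1$, start from the family with the single member $w$, and do the following for $i=1,\ldots,r$ in turn.
\begin{itemize}
\item If some $\pi_{ij}$ is nonzero on some member, replace every member by its images under all the $\pi_{ij}$ with $j>i$.
\item Otherwise, replace every member $i\sha w'$ by $w'$.
\end{itemize}
At every stage some member is nonzero. Let $J\subset\{1,\ldots,r-1\}$ be the set of those $i$ for which the first case occurs. The final family consists of rational numbers $c_\varphi$, not all zero, indexed by the set $\Phi_J$ of maps $\varphi\colon J\to\{1,\ldots,r\}$ with $\varphi(i)>i$. If $J=\emptyset$, then all the coefficients of $w$ are equal.

\begin{defn}
For $\varphi\in\Phi_J$, we say that $i$ is \emph{below} $j$ if $j=\varphi^t(i)$ for some $t\ge1$. Each $i\in J$ is below exactly one element $\overline{\varphi}(i)$ outside $J$. For a vector $\ve{g}=(g_i)_{i\in J}$ of odd positive integers, let $G_j^\varphi$ be the sum of the $g_i$ over all $i$ below $j$. For a vector $\ve{l}=(l_1,\ldots,l_r)$ of sufficiently large even integers, put
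\[
 S_\varphi(\ve{l},\ve{g})=Z\bigl(\langle l_j-G_j^\varphi\mid j\notin J\rangle\bigr),\qquad
 F_\varphi(\ve{l},\ve{g})=S_\varphi(\ve{l},\ve{g})\prod_{i\in J}\mu_{l_i+g_i}(l_i-G_i^\varphi).
\]
We call $\ve{l}$ \emph{$\ve{g}$-separated} if $\lvert\sum_j\delta_jl_j\rvert>2\sum_ig_i$ for all nonzero $(\delta_j)\in\{0,\pm1\}^r$.
\end{defn}

Let $w(\ve{l})$ be the result of replacing each symbol $j$ in $w$ by $x_{l_j}$.

\begin{lem}\label{lem:relation}
Suppose that $J\ne\emptyset$, and that $l_1<\cdots<l_r$ are even, positive and $\ve{g}$-separated. If $Z^{\mot}(w(\ve{l}))\in\Q[\zeta^{\mot}(2)]$, then $\sum_{\varphi\in\Phi_J}c_\varphi F_\varphi(\ve{l},\ve{g})=0$.
\end{lem}

\begin{proof}
We follow the above procedure inside $Z^{\mot}(w(\ve{l}))$, and apply $\partial_h$ with $h=l_i+g_i$ at each stage $i\in J$. Before stage $i$ we have a linear combination of values $Z^{\mot}(\langle s_1,\ldots,s_p\rangle\sha v)$, one for each member of the current family. Here $v$ is that member, the numbers $s_1,\ldots,s_p$ come from the symbols $j<i$ outside $J$, and the subscripts have been lowered in total by the sum of the $g_{i'}$ with $i'\in J$, $i'<i$.

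At a stage $i\notin J$, the letter belonging to $i$ just joins the $x_{s_j}$. At a stage $i\in J$, separation guarantees the hypotheses of Lemma~\ref{lem:der2}, the small letter being the one that belongs to $i$. Inductively its subscript is $l_i-G_i^\varphi$, where $\varphi$ records the choices of $j$ made so far. Lemma~\ref{lem:der2} produces the factor $\mu_h(l_i-G_i^\varphi)$, and replaces $v$ by the sum over $j>i$ of $\pi_{ij}(v)$ with the subscript belonging to $j$ lowered by $g_i+G_i^\varphi$. This is the next stage of the procedure, with $\varphi(i)=j$.

The element obtained at the end has period $\sum_\varphi c_\varphi F_\varphi(\ve{l},\ve{g})$. It is zero because the first derivation already kills $Z^{\mot}(w(\ve{l}))$.
\end{proof}

\subsection{Independence of the functions $F_\varphi$}
For $\ve{k}\in\Z_{\ge1}^r$, write $\ve{k}^{-\ve{l}}=\prod_jk_j^{-l_j}$. Products and divisibility of such vectors are understood componentwise. Let $\D_0$ be the ring of Dirichlet series $\sum_{\ve{k}}a_{\ve{k}}\ve{k}^{-\ve{l}}$ with rational coefficients of at most polynomial growth, and let $\D=\D_0[l_1,\ldots,l_r]$. Both rings are integral domains, as one sees from the lexicographically first terms.

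For even $\ve{l}$, Definition~\ref{defn:Z} gives
\begin{equation}\label{eq:S}
 S_\varphi(\ve{l},\ve{g})=\sum_{\ve{k}}\omega(\ve{k})\ve{k}^{-\ve{l}}\prod_{i\in J}(-1)^{k_{\overline{\varphi}(i)}-1}k_{\overline{\varphi}(i)}^{\,g_i}.
\end{equation}
Here $\ve{k}$ runs over the vectors with $k_i=1$ for $i\in J$, and the $\omega(\ve{k})$ are bounded nonzero integers independent of $\varphi$ and $\ve{g}$. Moreover, $\mu_{l_i+g_i}(l_i-G_i^\varphi)$ is a polynomial in $l_i$ of degree $g_i+G_i^\varphi$, multiplied by $1$ or by $1-2^{1-g_i}2^{-l_i}$ according to the parity of $G_i^\varphi$. For fixed $\ve{g}$, we may thus regard $S_\varphi$ as an element of $\D_0$ and $F_\varphi$ as an element of $\D$.

\begin{lem}\label{lem:rank}
Let $J\ne\emptyset$. If $\beta_\varphi\in\D$ satisfy $\sum_{\varphi\in\Phi_J}\beta_\varphi F_\varphi(\ve{l},\ve{g})=0$ in $\D$ for every $\ve{g}$, then all the $\beta_\varphi$ are zero.
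\end{lem}

\begin{proof}
Suppose not. Given $H$, take $R$ large compared with $r$, $H$ and the degrees of the $\beta_\varphi$, and consider the odd vectors $\ve{g}$ with $R^i\le g_i\le R^i+H$. If the sets of elements below $i$ differ for $\varphi$ and $\varphi'$, then $\lvert G_i^\varphi-G_i^{\varphi'}\rvert$ exceeds all these degrees. The sign of $G_i^\varphi-G_i^{\varphi'}$ is then decided by the largest element in which the two sets differ.

Order the monomials in $l_1,\ldots,l_r$ lexicographically. Let $\Phi'$ be the set of $\varphi$ with $\beta_\varphi\ne0$ for which the leading monomial of $\beta_\varphi F_\varphi$ is largest. By the previous paragraph, $\Phi'$ is independent of $H$, $R$ and $\ve{g}$, and for each $i\in J$ the set of elements below $i$ is the same for all $\varphi\in\Phi'$. In particular the factors $\mu$ are the same. Also, $\varphi\in\Phi'$ is determined by $\overline{\varphi}$, because $\varphi(i)$ is the least $j$ such that $i$ is below $j$. If $\beta'_\varphi\in\D_0\setminus\{0\}$ denotes the leading coefficient of $\beta_\varphi$, we get
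\[
 \sum_{\varphi\in\Phi'}\beta'_\varphi S_\varphi(\ve{l},\ve{g})=0.
\]
By \eqref{eq:S}, each Dirichlet coefficient of the left-hand side is a finite linear combination of the functions $\ve{g}\mapsto\prod_{i\in J}\nu_i^{g_i}$ with $\ve{\nu}\in\Z_{\ge1}^J$. By Vandermonde's determinant, any finitely many of these are linearly independent on our set of $\ve{g}$ once $H$ is large. Hence for every $\ve{\nu}$,
\begin{equation}\label{eq:nu}
 \sum_{\varphi\in\Phi'}\beta'_\varphi\sum_{\ve{k}:\ k_{\overline{\varphi}(i)}=\nu_i\ (i\in J)}\omega(\ve{k})\ve{k}^{-\ve{l}}=0.
\end{equation}

Fix $\varphi_0\in\Phi'$. Among the $\ve{a}$ for which $\ve{a}^{-\ve{l}}$ occurs in $\beta'_{\varphi_0}$, choose one that is minimal for divisibility. Define $\ve{p}\in\Z_{\ge1}^r$ by taking for the $p_j$ with $j\in\overline{\varphi}_0(J)$ distinct primes that divide no component of $\ve{a}$, and $p_j=1$ otherwise. Put $\nu_i=p_{\overline{\varphi}_0(i)}$, and consider the coefficient of $(\ve{a}\ve{p})^{-\ve{l}}$ in \eqref{eq:nu}.

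A pair $(\varphi,\ve{k})$ can contribute only if $\ve{k}$ divides $\ve{a}\ve{p}$. The prime $\nu_i$ divides just one component of $\ve{a}\ve{p}$, so $\overline{\varphi}(i)=\overline{\varphi}_0(i)$ for all $i\in J$. Thus $\varphi=\varphi_0$, and $\ve{p}$ divides $\ve{k}$. Now $\ve{a}\ve{p}/\ve{k}$ divides $\ve{a}$, and minimality forces $\ve{k}=\ve{p}$. The coefficient consists of a single nonzero term, a contradiction.
\end{proof}

\begin{lem}\label{lem:density}
Let $0\ne f\in\D$. Then $f(\ve{l})$ converges absolutely to a nonzero number for all but $o(N^{r-1})$ of the vectors $\ve{l}$ of positive even integers with sum $2N$.
\end{lem}

\begin{proof}
Write $f=\sum_{\ve{k}}P_{\ve{k}}(\ve{l})\ve{k}^{-\ve{l}}$, omitting the zero terms. The polynomials $P_{\ve{k}}$ have bounded degree, and their coefficients grow at most polynomially in $\ve{k}$. Let $\Theta$ be the simplex of all $\ve{\theta}\in\R_{>0}^r$ with sum $1$. For $\ve{\theta}$ outside a null set, the minimum of $\sum_j\theta_j\log k_j$ is attained at a single $\ve{k}=\ve{a}$, and the homogeneous part of top degree of $P_{\ve{a}}$ does not vanish at $\ve{\theta}$. There are then $\delta>0$ and a neighbourhood of $\ve{\theta}$ on which
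\[
 \sum_j\theta'_j(\log k_j-\log a_j)\ge\delta\Bigl(1+\sum_j\log k_j\Bigr)
\]
for all the other $\ve{k}$ that occur. For $\ve{l}=2N\ve{\theta}'$ with $\ve{\theta}'$ in this neighbourhood and $N$ large, we get
\[
 \ve{a}^{\ve{l}}f(\ve{l})=P_{\ve{a}}(\ve{l})+O(e^{-\delta N}).
\]
If the neighbourhood is small, $\lvert P_{\ve{a}}(\ve{l})\rvert$ is bounded away from zero for large $N$, and so $f(\ve{l})\ne0$. Finitely many such neighbourhoods cover $\Theta$ up to an arbitrarily small measure, and the points $\ve{l}/2N$ become equidistributed in $\Theta$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:converse}\,(1)]
For each nonempty $J\subset\{1,\ldots,r-1\}$, Lemma~\ref{lem:rank} shows that the matrix $(F_\varphi(\ve{l},\ve{g}))_{\ve{g},\varphi}$ has full column rank over the field of fractions of $\D$. Choose $\lvert\Phi_J\rvert$ vectors $\ve{g}$ for which the corresponding minor $\Delta_J\in\D$ is nonzero. These finitely many choices depend only on $r$.

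The number of orbits has the order of magnitude $N^{r-1}$. By Lemma~\ref{lem:density}, all but $o(N^{r-1})$ orbits are regular and have subscripts $l_1<\cdots<l_r$ such that $\ve{l}$ is $\ve{g}$-separated for every chosen $\ve{g}$ and $\Delta_J(\ve{l})\ne0$ for every $J$. A nonzero element of $E_{m,n}^{\mot}$ supported on such an orbit has the form $w(\ve{l})$ with $0\ne w\in M_1$. If the set $J$ attached to $w$ were nonempty, Lemma~\ref{lem:relation} and $\Delta_J(\ve{l})\ne0$ would force all the $c_\varphi$ to vanish. Hence $J=\emptyset$, and the coefficients of $w$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}\,(2)]
Consider the even words $x_{l_1}\cdots x_{l_r}$ of weight $2N$ such that $l_1<\cdots<l_{r-1}$ are multiples of $4r$ and $l_r\ge l_{r-1}+4r$. For large $N$ there are at least $\delta_nT$ of them, for some $\delta_n>0$. It is enough to show that no nonzero function $c$ supported on these words lies in $E_{m,n}^{\mot}$.

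Let $\ve{l}$ be lexicographically least in the support of $c$, and apply $\partial_{l_1+1},\ldots,\partial_{l_{r-1}+1}$ in this order. Suppose that $\ve{l}'$ is in the support and agrees with $\ve{l}$ in the first $i-1$ places. By Lemma~\ref{lem:der2} with $p=0$, the first $i-1$ derivations send $Z^{\mot}(x_{l'_1}\cdots x_{l'_r})$ to a nonzero multiple of
\[
 Z^{\mot}(x_{l'_i-i+1}x_{l'_{i+1}}\cdots x_{l'_r}).
\]
If $i<r$ and $l'_i>l_i$, all these subscripts exceed $l_i+1$, so the next derivation gives zero by Lemma~\ref{lem:der1}. Only $\ve{l}'=\ve{l}$ survives, and it leaves a nonzero multiple of $Z^{\mot}(x_{l_r-r+1})$, whose period is positive. Therefore $c\notin E_{m,n}^{\mot}$.
\end{proof}

\begin{rem}
For the real values, the conclusion of Theorem~\ref{thm:converse}\,(1) cannot hold for all orbits and all $m,n$. The $2^{N-1}$ even words of weight $2N$ fall into $e^{O(\sqrt N)}$ classes under permutation. On the other hand, the MZVs of weight $2N$ span a space of dimension $O(1.76^N)$ by the bound of Goncharov and Terasoma~\cite{Ter}. For large $N$, some orbit with $m+2n=N$ thus supports a nontrivial linear relation. It is not constant on the orbit, because MZSVs are positive.
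\end{rem}

\end{document}
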